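\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\def\o{\omega}
\def\p{\partial}
\def\R{{\bf R}}
\def\cR{{\cal R}}

\begin{document}
\baselineskip=15pt

\begin{center}
{\Large \bf A short proof of the stability of the Type IIA flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\footnotesize
A short proof is given of the theorem of Fei, Phong, Picard, and Zhang that Ricci-flat K\"ahler structures are dynamically stable under the Type IIA flow. The velocity of the flow is an exact form which satisfies a perturbed heat equation with no gauge fixing, and the theorem follows from an energy estimate. Reparametrizations, solitons, and moduli spaces are not needed. The stability of the K\"ahler property of Calabi-Yau manifolds under symplectic deformations is also given a direct proof, valid in all dimensions and for $C^0$-small deformations.}
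\end{abstract}

\section{Introduction}

Ever since Calabi-Yau 3-folds appeared as string vacua in \cite{CHSW}, supersymmetry has been a source of equations for canonical geometric structures. For the Type IIA string, the equations studied by Tseng and Yau \cite{TY} belong to symplectic geometry. Fei, Phong, Picard, and Zhang introduced a geometric flow for solving them \cite{FPPZ1}, and later proved that its stationary points are dynamically stable \cite{FPPZ2}. Our purpose is to show that this stability follows quickly from two identities for the flow.

\medskip
Let $M$ be a compact connected oriented $6$-manifold. A {\it Type IIA structure} on $M$ is a pair $(\varphi,\o)$, where $\o$ is a symplectic form and $\varphi$ is a smooth closed $3$-form which is primitive and positive. Primitive means that $\o\wedge\varphi=0$. Positive means that $\varphi$ determines an almost-complex structure $J_\varphi$ by Hitchin's construction \cite{Hi}, and that $g_\varphi=\o(\cdot,J_\varphi\cdot)$ is a Riemannian metric. The Type IIA flow with initial data $(\varphi_0,\o_0)$ is
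\begin{equation}\label{iia}
\p_t\varphi=d\Lambda d(|\varphi|^2\hat\varphi),\qquad \o=\o_0.
\end{equation}
Here $\Lambda$ is the contraction with $\o$, while $|\varphi|$ and $\hat\varphi=\star\varphi$ are the norm and the Hodge dual of $\varphi$ for $g_\varphi$. As in \cite{FPPZ2}, the stationary points are called {\it Ricci-flat Type IIA structures}. We shall prove:

\begin{theorem}\label{main}
Let $(\bar\varphi,\bar\o)$ be a Ricci-flat Type IIA structure on $M$. There is an $\epsilon_0>0$ with the following property. If a Type IIA structure $(\varphi_0,\o_0)$ satisfies
$$
|\varphi_0-\bar\varphi|_{W^{6,2}}+|\o_0-\bar\o|_{W^{6,2}}<\epsilon_0,
$$
then the flow (\ref{iia}) starting from it exists for all $t\geq0$, and converges exponentially in every $C^k$ norm to a Ricci-flat Type IIA structure $(\varphi_\infty,\o_0)$.
\end{theorem}

This contains \cite[Theorem 1]{FPPZ2}, where smallness is assumed in $W^{10,2}$. No condition is imposed on the cohomology classes of $\varphi_0$ and $\o_0$.

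The proof in \cite{FPPZ2} follows the scheme used for the Ricci flow in \cite{S} and for the $G_2$ Laplacian flow in \cite{LW}. The flow is reparametrized by a DeTurck vector field, its steady solitons are classified, and the coupled system for $(\varphi,\o)$ is linearized. The limit is then constructed in advance from Koiso's deformation theory \cite{K}, with a separate argument for each value of $b_1(M)$. Finally the estimates are transferred back to the original flow.

\medskip
We work instead with the original flow, and estimate its velocity $v=\p_t\varphi$. The first identity is $v\wedge\varphi=0$. It plays the role of a gauge condition, but it holds automatically. It leads to the second identity,
$$
\p_t(|\varphi|^{-2}\hat\varphi)=-|\varphi|^{-2}\star v,
$$
from which we read off that $v$ solves a small perturbation of the Hodge heat equation. Since $v$ is exact, it is orthogonal to the harmonic forms, and so it decays exponentially. The limit is obtained by integrating $v$ in time.

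Proving convergence through the decay of the time derivative is an old idea, used for example by Cao \cite{C} for the K\"ahler-Ricci flow. The closest precedent is the stability theorem of Bedulli and Vezzoni \cite{BV} for flows of closed forms, which also rests on a spectral gap on exact forms and on the decay of the velocity. Their theorem requires the linearization to agree with a strongly elliptic operator on exact forms, and they apply it to flows of $G_2$ structures after a DeTurck reparametrization. The flow (\ref{iia}) does not satisfy this hypothesis. What we add is the observation that the equation for its velocity is nevertheless parabolic. Apart from the linear algebra of Type IIA structures, the only result on the flow that we quote is its short-time existence.

\medskip
The dynamical stability was applied in \cite{FPPZ2} to symplectic deformations of Calabi-Yau 3-folds. This application also has a short proof, which uses no flow:

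\begin{theorem}\label{stab}
Let $(M,\bar\o)$ be a compact symplectic manifold of any dimension, with $c_1(M,\bar\o)=0$ in $H^2(M;\R)$. If $\bar\o$ admits a compatible integrable complex structure, then so does every symplectic form sufficiently close to $\bar\o$ in $C^0$.
\end{theorem}

In dimension $6$, with closeness in $W^{10,2}$, this is \cite[Theorem 2]{FPPZ2}. Streets and Tian \cite{ST} extended it to all dimensions, for deformations small in a sufficiently strong norm, by means of the symplectic curvature flow. Earlier, de Bartolomeis \cite{dB} had studied the problem at the level of cohomology, and an argument of Salamon for the case $H^{2,0}=0$ is mentioned in \cite{FPPZ2}.

\medskip
The two identities are established in \S\ref{velocity}. Theorem \ref{main} is proved in \S\ref{estimates}, and Theorem \ref{stab} in \S\ref{app}.

\section{The velocity of the Type IIA flow}\label{velocity}

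\subsection{Preliminaries}

We shall use the following short-time existence theorem \cite[Theorem 2]{FPPZ1}: {\it for any Type IIA structure $(\varphi_0,\o_0)$ on a compact $6$-manifold, the flow (\ref{iia}) has a unique smooth solution on some interval $[0,T)$ with $T>0$, and $\varphi(t)$ remains closed, primitive, and positive.}

\medskip
Given a Type IIA structure, set
$$
h=|\varphi|^2,\qquad \Omega=\varphi+i\hat\varphi,\qquad \sigma=\Lambda d(h\hat\varphi),
$$
so that the flow is $\p_t\varphi=d\sigma$. Types of forms refer to $J_\varphi$, and $\star$ is the complex-linear Hodge operator of $g_\varphi$. By \cite[Lemma 4]{FPPZ1}, at each point there is an orthonormal coframe in which
\begin{equation}\label{normal}
\o=e^{12}+e^{34}+e^{56},\qquad
\Omega=\frac{|\varphi|}{2}(e^1+ie^2)\wedge(e^3+ie^4)\wedge(e^5+ie^6).
\end{equation}
In particular $\Omega$ has type $(3,0)$, and $\Omega\wedge\bar\Omega=-2ih\,\o^3/3!$. The standard formula for $\star$ on the Lefschetz decomposition \cite[Proposition 1.2.31]{Hu} gives
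\begin{equation}\label{star3}
\star\Omega=-i\Omega,\qquad \star\alpha=i\alpha\quad\textrm{for $\alpha$ primitive of type $(2,1)$},
\end{equation}
and, for a $4$-form $\psi$ with $\o\wedge\psi=0$,
\begin{equation}\label{star4}
\Lambda\psi=
\begin{cases}
-\star\psi&\textrm{if $\psi$ has type $(2,2)$},\\
\ \ \star\,\psi&\textrm{if $\psi$ has type $(3,1)+(1,3)$}.
\end{cases}
\end{equation}
We also need that, for any real $1$-form $\xi$,
\begin{equation}\label{wedge}
\Lambda(\xi\wedge\hat\varphi)\wedge\varphi=\frac h4\,\xi\wedge\o^2.
\end{equation}
As SU(3) is transitive on the unit sphere, it suffices to check this for $\xi=e^1$. Then $\Lambda(e^1\wedge\hat\varphi)=\frac{|\varphi|}2(e^{35}-e^{46})$, and both sides equal $\frac h2e^{13456}$.

\subsection{Two identities}

Part (a) of the next lemma is a rearrangement of the Laplacian form of the flow in \cite[Theorem 1]{FPPZ1} (see also \cite[\S3]{FP}), and part (c) recovers \cite[Theorem 8]{FPPZ1}.

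\begin{lemma}\label{static}
For any Type IIA structure on $M$, the following hold.

{\rm (a)} $\sigma=-h^2\star d(h^{-1}\hat\varphi)$.

{\rm (b)} $d\sigma\wedge\varphi=0$.

{\rm (c)} If $d\sigma=0$, then $h$ is constant, $g_\varphi$ is K\"ahler and Ricci-flat, and $\varphi$ and $\o$ are parallel.
\end{lemma}

\noindent{\it Proof}: Since $\Omega$ has type $(3,0)$, the form $d\Omega=i\,d\hat\varphi$ has only components of types $(3,1)$ and $(2,2)$. But $d\hat\varphi$ is real, so it has type $(2,2)$. The form $dh\wedge\hat\varphi$ has type $(3,1)+(1,3)$. Both forms are annihilated by $\o\wedge$, because $\o\wedge\hat\varphi=0$ and $d\o=0$. Hence (\ref{star4}) gives
$$
\sigma=\Lambda(dh\wedge\hat\varphi)+h\Lambda d\hat\varphi=\star(dh\wedge\hat\varphi-h\,d\hat\varphi),
$$
which is (a).

The form $\Lambda d\hat\varphi$ has type $(1,1)$, so its product with $\varphi$ vanishes. By (\ref{wedge}), $\sigma\wedge\varphi=\frac14h\,dh\wedge\o^2$. This form is closed, and so is $\varphi$, which proves (b).

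If $d\sigma=0$, then (a) and Stokes' theorem give
$$
0=\int_Md\sigma\wedge h^{-1}\hat\varphi=-\int_M\sigma\wedge d(h^{-1}\hat\varphi)=\int_Mh^{-2}\,\sigma\wedge\star\sigma.
$$
Thus $\sigma=0$, that is, $dh\wedge\hat\varphi=h\,d\hat\varphi$. The two sides have different types, so both vanish, and $dh=0$ by (\ref{wedge}). Since $d\Omega=0$, the structure $J_\varphi$ is integrable and $g_\varphi$ is K\"ahler. The holomorphic volume form $\Omega$ has constant norm, so it is parallel and $g_\varphi$ is Ricci-flat. Q.E.D.

\medskip
We now let $\varphi$ evolve, and write $v=\p_t\varphi=d\sigma$. The next lemma is what Hitchin's formula \cite{Hi} for the variation of $\hat\varphi$ becomes when $v\wedge\varphi=0$.

\begin{lemma}\label{dynamic}
Along the Type IIA flow we have $\p_t(h^{-1}\hat\varphi)=-h^{-1}\star v$. Consequently,
\begin{equation}\label{dsigma}
\p_t\sigma=h^2\star d(h^{-1}\star v)-\big(\p_t(h^2\star)\big)\,d(h^{-1}\hat\varphi).
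\end{equation}
\end{lemma}

\noindent{\it Proof}: At a given point, $\Omega$ is a product of three $(1,0)$-forms depending smoothly on $t$. By the Leibniz rule,
$$
\p_t\Omega=c\,\Omega+\alpha,
$$
where $c$ is a complex number and $\alpha$ has type $(2,1)$. Since $\o\wedge\Omega=0$ for all $t$ and $\o$ is fixed, $\alpha$ is primitive. Now $v={\rm Re}\,\p_t\Omega$ and $\alpha\wedge\Omega=\alpha\wedge\bar\Omega=0$. So Lemma \ref{static}(b) reads $0=v\wedge\varphi=({\rm Im}\,c)\,\varphi\wedge\hat\varphi$, and $c$ is real. Differentiating $\Omega\wedge\bar\Omega=-2ih\,\o^3/3!$ gives $\p_th=2ch$. Therefore, by (\ref{star3}),
$$
\p_t(h^{-1}\Omega)=h^{-1}(-c\,\Omega+\alpha)=-ih^{-1}\star\p_t\Omega.
$$
The imaginary part of this equation is the first assertion. Equation (\ref{dsigma}) follows by differentiating Lemma \ref{static}(a). Q.E.D.

\section{Estimates and convergence of the flow}\label{estimates}

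\subsection{The heat equation for the velocity}

Fix a Ricci-flat Type IIA structure $(\bar\varphi,\bar\o)$, with metric $\bar g$. By Lemma \ref{static}(c), $|\bar\varphi|$ is constant. The rescaling $\varphi(t)\mapsto a\varphi(a^2t)$, $a>0$, preserves the flow and the metrics, so we may assume that $|\bar\varphi|=1$. From now on, the connection $\nabla$, the adjoint $d^\dagger$, the Laplacian $\Box=dd^\dagger+d^\dagger d$, and all norms are those of $\bar g$. For differential forms we set
$$
(f_1,f_2)_k=\int_M\langle(1+\Box)^kf_1,f_2\rangle\,{\rm vol}_{\bar g},\qquad \|f\|_k^2=(f,f)_k.
$$
The norm $\|\cdot\|_k$ increases with $k$ and is equivalent to the $W^{k,2}$ norm. The operators $d$ and $d^\dagger$ are adjoint for each $(\cdot,\cdot)_k$. Constants $C$ depend only on $(M,\bar\varphi,\bar\o)$, and constants $C_k$ may also depend on $k$.

Let $\varphi(t)$ be a solution of (\ref{iia}), and put
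$$
\chi=(\varphi-\bar\varphi,\ \o_0-\bar\o),\qquad\textrm{so that}\qquad \p_t\chi=(v,0).
$$
The values of $h$, $\hat\varphi$ and $\star$ at a point are smooth functions of the value of $\chi$ there. These functions extend to all small $\chi\in\Lambda^3\oplus\Lambda^2$, primitive or not, if we take the metric to be the symmetric part of $\o(\cdot,J_\varphi\cdot)$. Since $\bar\varphi$ and $\bar\o$ are parallel, any such function $F$ commutes with parallel transport, and $\nabla(F(\chi))=F'(\chi)\nabla\chi$.

We apply this to Lemma \ref{static}(a) and to (\ref{dsigma}). At $\chi=0$, the part of (\ref{dsigma}) containing $\nabla v$ is $\star d\star v=-d^\dagger v$. We obtain $\sigma=G(\chi)\nabla\chi$ and, since $\p_tv=d\p_t\sigma$,
\begin{equation}\label{heat}
\p_tv=-dd^\dagger v+d\cR,\qquad \cR=A(\chi)\nabla v+B(\chi)(\nabla\chi\otimes v),\qquad A(0)=0.
\end{equation}
Here $G$, $A$, $B$ are smooth functions of $\chi$ near $0$, with values in linear maps between the appropriate tensor bundles.

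\begin{lemma}\label{energy}
Let $\lambda$ be the smallest positive eigenvalue of $\Box$ on $3$-forms, and define $\delta$ by $4\delta=\lambda/(1+\lambda)$. Then, for every $k\geq0$,
$$
\frac d{dt}\|v\|_k^2\leq-4\delta\|v\|_{k+1}^2+\|\cR\|_k^2.
$$
\end{lemma}

\noindent{\it Proof}: By (\ref{heat}),
$$
\frac d{dt}\|v\|_k^2=-2\|d^\dagger v\|_k^2+2(\cR,d^\dagger v)_k\leq-\|d^\dagger v\|_k^2+\|\cR\|_k^2.
$$
As $v$ is exact, it is closed and has no harmonic part. Expanding it in eigenforms of $\Box$, we find $\|d^\dagger v\|_k^2=(\Box v,v)_k\geq4\delta\|v\|_{k+1}^2$. Q.E.D.

\subsection{Estimates for the remainder}

We recall the Gagliardo-Nirenberg inequality for tensors \cite[\S12]{Ha},
\begin{equation}\label{GN}
|\nabla^if|_{L^{2n/i}}\leq C_n\,|f|_{C^0}^{1-i/n}\,|f|_{W^{n,2}}^{i/n},\qquad 0\leq i\leq n.
\end{equation}
We also use the following standard facts in dimension $6$ \cite[Chapter 13]{T}. For $m\geq4$, the space $W^{m,2}$ embeds in $C^0$ and is closed under products. If $F$ is smooth and $|\chi|_{C^0}$ is small, then $|F(\chi)-F(0)|_{W^{m,2}}\leq C_{m,F}|\chi|_{W^{m,2}}$.

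\begin{lemma}\label{remainder}
There is an $\epsilon\in(0,1)$, depending only on $(M,\bar\varphi,\bar\o)$, such that whenever $\|\chi\|_5\leq\epsilon$ we have
\begin{equation}\label{low}
\|v\|_4\leq C\|\chi\|_6,\qquad \|\cR\|_4^2\leq2\delta\|v\|_5^2,
\end{equation}
and, for every even $k$,
\begin{equation}\label{high}
\|\cR\|_k^2\leq2\delta\|v\|_{k+1}^2+C_k\big(1+\|\chi\|_{k+1}^2\big)|v|_{C^0}^2.
\end{equation}
\end{lemma}

\noindent{\it Proof}: We take $\epsilon$ so small that $|\chi|_{C^0}\leq1$ and that $\chi$ stays in a fixed compact part of the open set where $G,A,B$ are defined and the metric is positive definite. Then $\|v\|_4\leq C\|G(\chi)\nabla\chi\|_5\leq C\|\chi\|_6$. Since $A(0)=0$, we also have $\|\cR\|_4\leq C\|\chi\|_5\|v\|_5$. This gives (\ref{low}) for $\epsilon$ small.

For (\ref{high}), the point is that $\epsilon$ must not depend on $k$. Let $n=k+1$ and $P=(1+\Box)^{k/2}$, so that $\|\cR\|_k=|P\cR|_{L^2}$. By the Weitzenb\"ock formula, $P$ is $(\nabla^\dagger\nabla)^{k/2}$ plus terms of lower order. The Leibniz rule and commutation of derivatives then show that $P\cR$ is the sum of $A(\chi)\nabla Pv$ and of finitely many terms bounded pointwise by
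\begin{equation}\label{terms}
C_k|\nabla^{i_1}\chi|\cdots|\nabla^{i_s}\chi|\,|\nabla^jv|,\qquad s\geq0,\quad j<n,\quad i_1+\dots+i_s+j\leq n.
\end{equation}
The first term satisfies
$$
|A(\chi)\nabla Pv|_{L^2}\leq C\epsilon\|Pv\|_1=C\epsilon\|v\|_n,
$$
with $C$ independent of $k$. We require that $C\epsilon\leq\sqrt\delta/2$.

Next, set $\theta=j/n<1$, so that $(i_1+\dots+i_s)/n\leq1-\theta$. By H\"older's inequality and (\ref{GN}), the $L^2$ norm of (\ref{terms}) is at most
$$
C_k\,\|v\|_n^\theta\,\Big((1+\|\chi\|_n)\,|v|_{C^0}\Big)^{1-\theta}.
$$
Since $\theta<1$, Young's inequality bounds the sum of all these terms by $\frac{\sqrt\delta}2\|v\|_n+C_k(1+\|\chi\|_n)|v|_{C^0}$. Adding the first term and squaring gives (\ref{high}). Q.E.D.

\subsection{Long-time existence and convergence}

\noindent{\it Proof of Theorem \ref{main}}. Let $[0,T)$ be the maximal interval of existence of the flow, and let $\epsilon$ be as in Lemma \ref{remainder}.

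\medskip
$\bullet$ Step 1: {\it the flow stays close to $\bar\varphi$.} On any interval $[0,\tau]$ where $\|\chi\|_5\leq\epsilon$, Lemma \ref{energy} and (\ref{low}) give
$$
\frac d{dt}\|v\|_4^2\leq-2\delta\|v\|_5^2.
$$
If $v$ vanishes at some time, it therefore vanishes from then on. Before that time, we may divide by $2\|v\|_4\leq2\|v\|_5$ and obtain $\frac d{dt}\|v\|_4\leq-\delta\|v\|_5$. In either case,
\begin{equation}\label{decay4}
\|v(t)\|_4\leq e^{-\delta t}\|v(0)\|_4,\qquad \int_0^t\|v\|_5\,ds\leq\delta^{-1}\|v(0)\|_4.
\end{equation}
Since $\p_t\chi=(v,0)$, it follows from (\ref{low}) that on $[0,\tau]$
$$
\|\chi(t)\|_5\leq\|\chi(0)\|_5+\delta^{-1}\|v(0)\|_4\leq(1+C\delta^{-1})\|\chi(0)\|_6.
$$
Choose $\epsilon_0$ so that the right-hand side is less than $\epsilon/2$. By continuity, $\|\chi\|_5$ never reaches $\epsilon$. Thus (\ref{decay4}) holds on all of $[0,T)$, and in particular $|v|_{C^0}\leq Ce^{-\delta t}$.

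\medskip
$\bullet$ Step 2: {\it all derivatives of $v$ decay.} Fix an even $k$, and set
$$
Y=1+\|\chi\|_{k+1}^2,\qquad E=\|v\|_k^2+e^{-\delta t}\,Y.
$$
Lemma \ref{energy}, (\ref{high}) and Step 1 give
$$
\frac d{dt}\|v\|_k^2\leq-2\delta\|v\|_{k+1}^2+C_ke^{-2\delta t}Y.
$$
On the other hand,
$$
e^{-\delta t}\frac{dY}{dt}\leq2e^{-\delta t}\sqrt Y\,\|v\|_{k+1}\leq\delta\|v\|_{k+1}^2+\delta^{-1}e^{-2\delta t}Y.
$$
Adding these inequalities, and using $\|v\|_k\leq\|v\|_{k+1}$ and $e^{-\delta t}Y\leq E$, we find
$$
\frac{dE}{dt}\leq\big(-\delta+C_ke^{-\delta t}\big)E.
$$
Hence
\begin{equation}\label{decayk}
\|v(t)\|_k^2\leq E(t)\leq e^{C_k/\delta}E(0)\,e^{-\delta t}\qquad\textrm{on }[0,T),
\end{equation}
and $E(0)$ is finite because the initial data are smooth.

\medskip
$\bullet$ Step 3: {\it conclusion.} By (\ref{decayk}) and the Sobolev embedding, $\varphi(t)$ converges in $C^\infty$ to a form $\varphi_T$ as $t\to T$. This form is closed and primitive, and it is positive because $\|\chi\|_5\leq\epsilon$. If $T$ were finite, we could continue the flow from $\varphi_T$ by the short-time existence theorem. The continuation would be smooth across $t=T$, since (\ref{iia}) expresses time derivatives in terms of space derivatives. This contradicts the maximality of $T$.

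Thus $T=\infty$, and (\ref{decayk}) shows that $\varphi(t)\to\varphi_\infty$ and $v\to0$ exponentially in every $C^k$ norm. Passing to the limit in (\ref{iia}), we see that $(\varphi_\infty,\o_0)$ is a stationary point. Its metric is K\"ahler and Ricci-flat by Lemma \ref{static}(c). Q.E.D.

\section{Applications in symplectic geometry}\label{app}

We use three classical results on a compact manifold.
\begin{itemize}
\item (Yau \cite{Y}) If a K\"ahler manifold has vanishing real first Chern class, each K\"ahler class contains a Ricci-flat K\"ahler form.
\item (Moser \cite{M}) Two symplectic forms joined by a smooth path of cohomologous symplectic forms are related by a diffeomorphism.
\item (Bochner, see \cite{Be}) On a Ricci-flat K\"ahler manifold, holomorphic forms are parallel.
\end{itemize}
The first and last steps below are the same as in \cite{ST}. The second is modeled on hyperk\"ahler rotation: we keep the metric and change the complex structure.

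\medskip
\noindent{\it Proof of Theorem \ref{stab}}.

\medskip
$\bullet$ Step 1. Let $\bar J$ be an integrable complex structure compatible with $\bar\o$. Apply Yau's theorem to the class $[\bar\o]$, and Moser's theorem to the segment joining $\bar\o$ to the Ricci-flat form. After pulling back $\bar J$, we may assume that $\bar g=\bar\o(\cdot,\bar J\cdot)$ is Ricci-flat.

\medskip
$\bullet$ Step 2. Let $\o$ be a symplectic form close to $\bar\o$ in $C^0$. Let $\eta$ and $\rho$ be its $L^2$-orthogonal projections onto the harmonic and the parallel $2$-forms of $\bar g$. Both projections have finite rank and fix $\bar\o$, so $\eta$ and $\rho$ are close to $\bar\o$ in $C^0$. Write $\rho=\bar g(S\cdot,\cdot)$. The endomorphism $S$ is parallel, skew-symmetric, and close to $\bar J$. Therefore
$$
J=S(-S^2)^{-1/2}
$$
is a parallel orthogonal complex structure close to $\bar J$. So $(\bar g,J)$ is K\"ahler and Ricci-flat. Since $J$ commutes with $S$, the form $\rho$ has type $(1,1)$ for $J$.

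\medskip
$\bullet$ Step 3. Let $\kappa$ be the $(2,0)+(0,2)$ part of $\eta$ for $J$. It is harmonic, hence the real part of a holomorphic $2$-form, hence parallel by Bochner's theorem. But $\eta-\rho$ is orthogonal to all parallel forms, so
$$
|\kappa|_{L^2}^2=(\eta,\kappa)_{L^2}=(\rho,\kappa)_{L^2}=0.
$$
Thus $\eta$ is a closed $(1,1)$-form for $J$. It is positive because $(\eta,J)$ is close to $(\bar\o,\bar J)$, so it is a K\"ahler form.

\medskip
$\bullet$ Step 4. The forms $(1-s)\o+s\eta$, $0\leq s\leq1$, are cohomologous, and they are symplectic because they are close to $\bar\o$. Moser's theorem provides a diffeomorphism $f$ with $f^*\eta=\o$. Then $f^*J$ is integrable and compatible with $\o$. Q.E.D.

\end{document}
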